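\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\Post}{Post}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\newcommand{\m}[1]{{\protect\underline{#1}}}
\newcommand{\mM}{\m{M}}
\newcommand{\mpi}{\m{\pi}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorems}{Theorem}
\renewcommand{\theMainTheorems}{\Alph{MainTheorems}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

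\newcommand{\defemph}[1]{\textbf{#1}}

\title[A coniveau formula for slices]{A coniveau formula for the equivariant slice filtration with applications to slices for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the slice tower of an arbitrary $G$-spectrum, for every finite group $G$. It is the equivariant counterpart of Levine's homotopy coniveau tower. As a consequence, the $n$th slice of $E$ is the Eilenberg--Mac Lane spectrum of an explicit bounded complex of Mackey functors, built from the groups $\pi^H_{k\rho_H}E$ with $k|H|=n$. We also describe the category of $n$-slices combinatorially. Finally, we show that the slices of all $G$-spectra are given by suspending Eilenberg--Mac Lane spectra by one virtual representation in each degree exactly when $G$ is cyclic or dihedral of order not divisible by $4$, and we count the slice categories of every $p$-group up to suspension.
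\end{abstract}

\keywords{equivariant stable homotopy theory, slice filtration, coniveau, Mackey functor}
\subjclass[2020]{55N91, 55P91, 55Q91}
\maketitle

\section{Introduction}

The equivariant slice filtration is the main computational device in the work of Hill, Hopkins and Ravenel on the Kervaire invariant \cite{HHR}. It grew out of Dugger's tower for Real $K$-theory \cite{Dugger}, and it is modeled on Voevodsky's filtration of motivic spectra \cite{Voe}. We use Ullman's regular version \cite{Ullman}.

\begin{definition}
For a finite group $G$, write $\tau_{\geq n}$ for the closure under colimits and extensions of the $G$-spectra $G_+\wedge_H S^{k\rho_H}$ with $k|H|\geq n$. Here $\rho_H$ is the regular representation. Every $G$-spectrum $E$ sits in a natural cofiber sequence
\[
P_{\geq n}E\to E\to P^{n-1}E
\]
whose first term lies in $\tau_{\geq n}$ and whose last term receives no essential map from $\tau_{\geq n}$. The $P^nE$ form the \defemph{slice tower}. The fiber $P^n_nE$ of $P^nE\to P^{n-1}E$ is the \defemph{$n$th slice} of $E$.
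\end{definition}

These functors are constructed by attaching cells until no maps remain, which gives no way to read off a slice from $E$. In the motivic setting, Levine removed the same difficulty by identifying the slice tower with the homotopy coniveau tower \cite{Levine}. That tower is made from cohomology with supports on simplices, and its layers generalize Bloch's cycle complexes \cite{Bloch}.

Equivariantly, Hill and Yarnall found a test for membership in $\tau_{\geq n}$. They used it to write each slice of a $C_p$-spectrum as $\Sigma^VH\mM$, with $\mM$ a subquotient of $\mpi_VE$ \cite{HY}. For general $G$ there are such formulas when $n\equiv 0,\pm1$ modulo $|G|$ \cite{HHR}, \cite{Ullman}. Wilson showed that an arbitrary slice is encoded by a module over the endomorphism Green functor of a suitable finite $G$-spectrum, an isotropic slice sphere \cite{Wilson}. More recently, Ghosh and Kumar described the $2$-slices for all $G$ by their homotopy Mackey functors and $k$-invariant \cite{GK2}. The slice towers of particular spectra have been worked out for one family of groups at a time \cite{Yarnall}, \cite{GY}, \cite{GK4}.

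Our first aim is an analogue of Levine's theorem, valid for all groups and all spectra. It uses only the skeleta of a simplex.

\begin{definition}
For a non-empty finite set $T$, let $\Delta^T$ be the simplex with vertex set $T$. For $n\geq0$, let $\Delta^T_n$ be the union of the faces with at most $n$ vertices, and put
\[
W_n(T)=\Delta^T/\Delta^T_n,
\]
so that $W_0(T)=\Delta^T_+$. These spaces are functorial for all maps of sets. Hence
\[
W_n^q=W_n(G\times[q]),\qquad [q]=\{0,\dots,q\},
\]
defines a cosimplicial pointed $G$-space.
\end{definition}

Write $\Post^0$ for the Postnikov section which kills the homotopy Mackey functors in positive degrees. We prove the next two theorems in Section~\ref{sec:Formula}.

\begin{MainTheorems}\label{thm:A}
For every finite group $G$, every $G$-spectrum $E$ and every $n\geq0$, there is a natural equivalence
\[
P^nE\simeq\big|\,[q]\mapsto \Post^0F(W_n^q,E)\,\big|.
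\]
The maps in the slice tower are induced by the quotient maps $W_{n-1}^q\to W_n^q$.
\end{MainTheorems}

The periodicity $P^{n+|G|}\Sigma^{\rho_G}\simeq\Sigma^{\rho_G}P^n$ of \cite{HHR} then covers negative $n$. To see the analogy with \cite{Levine}, consider the subcomplex of the barycentric subdivision of $\Delta^T$ spanned by the barycenters of the faces with more than $n$ vertices. It meets each such face in codimension $n$, and its complement deformation retracts onto $\Delta^T_n$. Thus $F(W_n(T),E)$ is the cohomology of a simplex with supports in codimension $n$.

The layers of the tower are correspondingly given by cycle complexes. For $n\geq1$, the bottom cells of $\Sigma W^q_{n-1}$ form a wedge of regular representation spheres
\[
S_n^q=\bigvee_{U\subset G\times[q],\ |U|=n}S^{\R U}.
\]
A $G$-map $S_n^q\to E$ is therefore a cochain which assigns to each orbit of subsets $U$ an element of $\pi^H_{k\rho_H}E$, where $H$ is the stabilizer of $U$ and $k|H|=n$. Let
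\[
\m{Z}^n_q(E)\subset\mpi_0F(S_n^q,E)
\]
be the Mackey functor of those cochains which extend over $\Sigma W_{n-1}^q$.

\begin{MainTheorems}\label{thm:B}
For every finite group $G$, every $G$-spectrum $E$ and every $n\geq1$, there is a natural equivalence
\[
P^n_nE\simeq\Sigma\,\big|H\m{Z}^n_\bullet(E)\big|.
\]
In particular, the $E_2$-term of the slice spectral sequence is
\[
\mpi_iP^n_nE\cong H_{i-1}\big(\m{Z}^n_\bullet(E)\big).
\]
The normalized chain complex of $\m{Z}^n_\bullet(E)$ vanishes above degree $n$.
\end{MainTheorems}

The same spaces make Wilson's description of the category of slices combinatorial. Let $I(T)$ be the kernel of the augmentation $\Z T\to\Z$. In Section~\ref{sec:Categories} we write down a Green functor $\m{R}_n$ in terms of the action of self-maps of the set $G$ on the exterior powers $\Lambda^{\lfloor n/|L|\rfloor}I(L\backslash G)$.

\begin{MainTheorems}\label{thm:C}
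For $0\leq n<|G|$, the category of $n$-slices is equivalent to the category of those right $\m{R}_n$-modules which are generated, as Mackey functors, by their values at subgroups of order dividing $n$.
\end{MainTheorems}

One may ask when the simplicial object in Theorem~\ref{thm:B} can be replaced by a single representation sphere, as it is for $C_p$. Wilson's study of $C_4$ shows that this is not always possible \cite{Wilson}. Section~\ref{sec:Spheres} gives the complete answer.

\begin{MainTheorems}\label{thm:D}
The following are equivalent for a finite group $G$.
\begin{enumerate}
\item For every $n$ there is a virtual representation $V$ such that every $n$-slice has the form $\Sigma^VH\mM$.
\item $G$ is cyclic or dihedral, and $|G|$ is not divisible by $4$.
\end{enumerate}
For these groups, $P^n_nE\simeq\Sigma^{V_n}H\mM$ for an explicit $V_n$ and an explicit subquotient $\mM$ of $\mpi_{V_n}E$.
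\end{MainTheorems}

Prompted by a question of Barwick, Hill and Yarnall sorted the categories $\tau_{\geq n}$ for $C_{p^k}$, $p$ odd, into $2^k$ classes under suspension. Theorem~\ref{thm:D} supplies the slice functors for all of these classes. In Section~\ref{sec:pGroups} we carry out the count for the remaining $p$-groups.

\begin{MainTheorems}\label{thm:E}
Let $G$ have order $p^k>1$. Up to suspension by virtual representations, the number of categories $\tau_{\geq n}$ is as follows.
\[
\begin{array}{c|cc}
 & p\text{ odd} & p=2\\ \hline
G\text{ cyclic} & 2^k & 2^{k-1}\\
G\text{ not cyclic} & p^k-(p-2)^k & 2^k-1
\end{array}
\]
\end{MainTheorems}

Like the formulas of \cite{HY}, ours take as input the $E$-cohomology of specific finite complexes. We do not evaluate that input for spectra such as $N_{C_2}^{Q_8}MU_{\R}$, whose slices are sought in \cite{GKM}.

\subsection*{Notation}
Throughout, $G$ is finite, $G$-spectra are genuine, and representations are real. We identify a pointed $G$-space with its suspension spectrum. We write $F(X,Y)$ for the function $G$-spectrum, $DX$ for $F(X,S^0)$, and $|X_\bullet|$ for the homotopy colimit of a simplicial object. The geometric fixed point functors $\Phi^H$ are symmetric monoidal, preserve homotopy colimits, and jointly detect equivalences. A spectrum is $k$-connective if its homotopy vanishes below degree $k$. Mackey functors are underlined. We use the functions
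\[
\mu_n(H)=\lfloor n/|H|\rfloor,\qquad \nu_n(H)=\lceil n/|H|\rceil,
\]
which satisfy $\nu_{n+1}=\mu_n+1$.

\section{A formula for slices}\label{sec:Formula}

\subsection{Skeleta of simplices}

We start from the criterion of Hill and Yarnall.

\begin{definition}
Let $f$ be a conjugation invariant, integer valued function on the subgroups of $G$. Let $\cC_{\geq f}$ be the class of $G$-spectra $X$ such that $\Phi^HX$ is $f(H)$-connective for every $H$. Let $\cC_{<f}$ be the class of $Y$ such that $[X,Y]^G=0$ for all $X\in\cC_{\geq f}$. An \defemph{$f$-cover} of $E$ is a map $E'\to E$ with $E'\in\cC_{\geq f}$ and cofiber in $\cC_{<f}$.
\end{definition}

Since $\cC_{\geq f}$ is closed under suspension, an $f$-cover is terminal among maps from $\cC_{\geq f}$ to $E$. In particular it is unique. If $f\leq g$, then $\cC_{<f}\subset\cC_{<g}$.

\begin{theorem}[{\cite[Section 2]{HY}}]\label{thm:HY}
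For every integer $n$, we have $\tau_{\geq n}=\cC_{\geq\nu_n}$.
\end{theorem}

Thus $P_{\geq n}E$ is the $\nu_n$-cover of $E$. The category $\tau_{\geq0}$ consists of the connective spectra. Hence covers for constant functions are the usual Postnikov covers.

The following notion is due to Wilson, as is its use for comparing slices with Postnikov sections \cite{Wilson}.

\begin{definition}
A finite $G$-spectrum $W$ is a \defemph{slice sphere of dimension $f$} if each $\Phi^HW$ is a finite, possibly empty, wedge of spheres of dimension $f(H)$. It is \defemph{isotropic} if none of these wedges is empty.
\end{definition}

If $W$ is a slice sphere of dimension $f$, then $DW$ is one of dimension $-f$.

\begin{lemma}\label{lem:Shift}
Let $W$ be a slice sphere of dimension $f$. Smashing with $W$ takes $\cC_{\geq g}$ into $\cC_{\geq g+f}$ and $\cC_{<g}$ into $\cC_{<g+f}$. Consequently, $F(W,-)$ takes $g$-covers to $(g-f)$-covers.
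\end{lemma}
\begin{proof}
The first inclusion holds because $\Phi^H$ is monoidal. If $X\in\cC_{\geq g+f}$ and $Y\in\cC_{<g}$, then $DW\wedge X\in\cC_{\geq g}$, so $[X,W\wedge Y]^G=[DW\wedge X,Y]^G=0$. This is the second inclusion. Apply both to $DW$ to get the last claim.
\end{proof}

\begin{lemma}\label{lem:Skeleta}
Let $T$ be a non-empty finite free $G$-set and let $n\geq0$.
\begin{enumerate}
\item The reduced homology of $W_n(T)$ is concentrated in degree $n$, where it is naturally isomorphic to $\Lambda^nI(T)$.
\item There is a natural homeomorphism $W_n(T)^H\cong W_{\mu_n(H)}(H\backslash T)$.
\item $W_n(T)$ is a slice sphere of dimension $\mu_n$. It is isotropic if $|T|>n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The augmented complex of oriented chains on $\Delta^T$ is the Koszul complex, with $\Lambda^{j+1}\Z T$ in degree $j$. It is exact, and its group of cycles in $\Lambda^n\Z T$ is $\Lambda^nI(T)$. The reduced chain complex of $W_n(T)$ is the part in degrees at least $n$. This gives (1).

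Regard points of $\Delta^T$ as probability measures on $T$. Pushing forward identifies the $H$-invariant measures with the measures on $H\backslash T$, and it divides the size of the support by $|H|$. This gives (2).

Barycentric subdivision makes $W_n(T)$ a finite $G$-complex. By (1) and (2), $\Phi^HW_n(T)$ has free homology concentrated in degree $\mu_n(H)$, so it is a wedge of spheres of that dimension. If $|T|>n$, then $\mu_n(H)\leq|H\backslash T|-1$, so this homology is non-zero.
\end{proof}

Part (2) is the fixed point identity familiar from edgewise subdivision \cite{BHM}.

\subsection{Tower version}

By Lemma~\ref{lem:Shift}, mapping out of $W_n^q$ turns the slice section $P^n$ into a Postnikov section. The key point is that letting $q$ vary undoes this operation.

\begin{lemma}\label{lem:Acyclic}
For every non-empty finite set $A$ and every $m\geq0$, the ordinary spectrum $\big|D\big((\Delta_m^{A\times[\bullet]})_+\big)\big|$ is contractible.
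\end{lemma}
\begin{proof}
Filtering by the number of vertices, it is enough to treat
\[
Q_j^\bullet=\Delta_j^{A\times[\bullet]}/\Delta_{j-1}^{A\times[\bullet]},\qquad 1\leq j\leq m.
\]
Each $DQ_j^q$ is a wedge of spheres of dimension $1-j$. Its homology in that degree is $\Lambda^j(M_q)$, where $M_q=\Map([q],\Z^A)$, naturally in $[q]$.

The normalized complex of the simplicial abelian group $M_\bullet$ is the identity map $\Z^A\to\Z^A$ in degrees $1$ and $0$. Hence the identity of $M_\bullet$ is simplicially homotopic to zero. A functor applied degreewise preserves simplicial homotopies, and $\Lambda^j(0)=0$ because $j\geq1$. So $\Lambda^j(M_\bullet)$ is acyclic. The spectrum $|DQ_j^\bullet|$ is therefore bounded below with trivial integral homology, and it is contractible.
\end{proof}

\begin{proposition}\label{prop:Resolution}
For every $G$-spectrum $X$ and every $n\geq0$, the quotient maps $\Delta^{G\times[q]}_+\to W_n^q$ induce an equivalence
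\[
|F(W_n^\bullet,X)|\to|F(\Delta_+^{G\times[\bullet]},X)|\simeq X.
\]
\end{proposition}
\begin{proof}
Each $\Delta^{G\times[q]}$ contracts equivariantly to its barycenter, which gives the equivalence on the right. The cofiber of the map is
\[
\big|D\big((\Delta_n^{G\times[\bullet]})_+\big)\big|\wedge X.
\]
The functor $\Phi^H$ commutes with realization and with duals of finite spectra. By the proof of Lemma~\ref{lem:Skeleta}(2), it takes the first smash factor to the spectrum of Lemma~\ref{lem:Acyclic}, with $A=H\backslash G$ and $m=\mu_n(H)$. That factor is thus contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The map $P_{\geq n+1}E\to E$ is a $\nu_{n+1}$-cover, and $\nu_{n+1}-\mu_n=1$. By Lemmas~\ref{lem:Shift} and~\ref{lem:Skeleta}, $F(W_n^q,P_{\geq n+1}E)$ is the $1$-connective cover of $F(W_n^q,E)$. Equivalently,
\[
F(W_n^q,E)\to F(W_n^q,P^nE)
\]
is the Postnikov section $\Post^0$. Hence the first two maps in
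\[
|\Post^0F(W_n^\bullet,E)|\to|\Post^0F(W_n^\bullet,P^nE)|\leftarrow|F(W_n^\bullet,P^nE)|\to P^nE
\]
are equivalences. So is the third, by Proposition~\ref{prop:Resolution}. All three are natural in $E$, and they are maps of towers as $n$ varies.
\end{proof}

\subsection{Chain complex version}

Let $n\geq1$ and $T=G\times[q]$. The quotient $\Delta^T_n/\Delta^T_{n-1}$ is the wedge of the spheres $\Delta^U/\partial\Delta^U$ with $|U|=n$, and its suspension is $S_n^q$. This makes $S_n^\bullet$ cosimplicial and gives a cofiber sequence
\begin{equation}\label{eq:Cofiber}
S_n^\bullet\to\Sigma W_{n-1}^\bullet\to\Sigma W_n^\bullet.
\end{equation}
The last two terms consist of slice spheres of dimensions $\nu_n$ and $\nu_{n+1}$. The spectrum $\Phi^HS_n^q$ is a wedge of spheres of dimension $n/|H|$ if $|H|$ divides $n$, and is contractible otherwise. So $S_n^q$ is a slice sphere both of dimension $\nu_n$ and of dimension $\mu_n$.

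\begin{lemma}\label{lem:Cycles}
There is an equivalence $F(\Sigma W_{n-1}^q,P^n_nE)\simeq H\m{Z}^n_q(E)$, natural in $E$ and $[q]$.
\end{lemma}
\begin{proof}
Write $W=\Sigma W_{n-1}^q$ and $S=S_n^q$. The slice $P^n_nE$ lies in $\cC_{\geq\nu_n}$ and in $\cC_{<\nu_{n+1}}$, and $\nu_{n+1}-\nu_n\leq1$. By Lemma~\ref{lem:Shift}, the homotopy of $F(W,P^n_nE)$ is concentrated in degree zero. To identify it, consider the diagram
\[
\begin{tikzcd}
\mpi_0F(W,E)\ar[d] & \mpi_0F(W,P_{\geq n}E)\ar[l,"\cong"']\ar[r,two heads]\ar[d] & \mpi_0F(W,P^n_nE)\ar[d,hook]\\
\mpi_0F(S,E) & \mpi_0F(S,P_{\geq n}E)\ar[l,"\cong"']\ar[r,"\cong"] & \mpi_0F(S,P^n_nE).
\end{tikzcd}
\]
The maps pointing left are isomorphisms because $F(W,-)$ and $F(S,-)$ take $\nu_n$-covers to connective covers. The fiber of $P_{\geq n}E\to P^n_nE$ is $P_{\geq n+1}E$. Since $F(W,P_{\geq n+1}E)$ is connective, the upper right map is onto. Since $F(S,P_{\geq n+1}E)$ is $1$-connective, the lower right map is an isomorphism. Finally, $\mpi_0F(\Sigma W_n^q,P^n_nE)=0$ by Lemma~\ref{lem:Shift}, so \eqref{eq:Cofiber} shows that the right vertical map is injective.

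It follows that $\mpi_0F(W,P^n_nE)$ is the image of the left vertical map. That image is $\m{Z}^n_q(E)$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Eilenberg--Mac Lane spectra form an ordinary category, equivalent to that of Mackey functors. Lemma~\ref{lem:Cycles} therefore gives an equivalence of simplicial $G$-spectra. By Proposition~\ref{prop:Resolution},
\[
P^n_nE\simeq|F(W_{n-1}^\bullet,P^n_nE)|\simeq\Sigma|H\m{Z}^n_\bullet(E)|.
\]
Fixed points commute with realization, which gives the formula for homotopy.

A cochain in simplicial degree $q$ which is killed by the face map $d_i$ vanishes on all $U$ disjoint from $G\times\{i\}$. A normalized cochain is thus supported on those $U$ which meet each of $G\times\{1\},\dots,G\times\{q\}$. There are none if $q>n$.
\end{proof}

The diagram above also shows that $\m{Z}^n_\bullet(E)\cong\m{Z}^n_\bullet(P^n_nE)$. So this complex retains the $k$-invariants of the slice along with its homotopy.

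\begin{corollary}
Two $G$-spectra have equivalent $n$th slices if and only if their complexes $\m{Z}^n_\bullet$ are quasi-isomorphic.
\end{corollary}

\begin{example}
For $n=1$, we have $\Sigma W_0^q\simeq S^1$, and $S_1^q$ is a wedge of free cells. So $\m{Z}^1_\bullet(E)$ is constant, and its value at $G/H$ is the image of $\pi_1^HE$ in $\pi_1^eE$. This is the known formula for the $1$-slice.
\end{example}

\begin{example}
Let $M$ be a $G$-module and let $E=F(EG_+,\Sigma^nHM)$. By Lemma~\ref{lem:Skeleta}(1),
\[
\pi_i^GP^n_nE\cong H_{i-1}\Big([q]\mapsto\Hom_G\big(\Lambda^{n-1}I(G\times[q]),M\big)\Big).
\]
For $n=2$, the normalized complex is $\Hom_G(\Z G,M)\to\Hom_G(I(G),M)$. Hence $\pi^G_2P^2_2E=M^G$ and $\pi^G_1P^2_2E=H^1(G;M)$.
\end{example}

\begin{example}
If $E=\Sigma^VH\mM$, then $\m{Z}^n_q(E)$ is the image of a map between Bredon cohomology Mackey functors of finite complexes. When $\mM$ is finitely generated, computing a slice of $E$ is thereby reduced to a finite problem in linear algebra over $\Z$, for every $G$ and $V$.
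\end{example}

\section{Categories of Slices}\label{sec:Categories}

We next determine what a single slice sphere sees. For a Mackey functor $\mM$, let $\Phi^H\mM$ be the quotient of $\mM(G/H)$ by the transfers from proper subgroups of $H$. For connective $X$, isotropy separation gives $\pi_0\Phi^HX=\Phi^H\mpi_0X$.

\begin{definition}
Let $\cS$ be a set of subgroups closed under conjugation. Define $t_{\cS}\mM\subset\mM$ by induction on the subgroup, as follows.
\begin{itemize}
\item If $H\in\cS$, then $t_{\cS}\mM(G/H)$ is the sum of the transfers of $t_{\cS}\mM(G/K)$ for $K\subsetneq H$.
\item If $H\notin\cS$, then $t_{\cS}\mM(G/H)$ consists of the elements which restrict into $t_{\cS}\mM(G/K)$ for every $K\subsetneq H$.
\end{itemize}
\end{definition}

By the double coset formula this is a sub-Mackey functor. By induction it is the largest one on which $\Phi^H$ vanishes for all $H\in\cS$. The functors $\Phi^H$ are right exact, so this vanishing condition passes to quotients and extensions. In particular, $t_{\cS}(\mM/t_{\cS}\mM)=0$. Write $1_{\cS}$ for the characteristic function of $\cS$.

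\begin{lemma}\label{lem:Torsion}
The $1_{\cS}$-cover of a $G$-spectrum $Y$ is the pullback $Y'$ of the connective cover of $Y$ along $Ht_{\cS}\mpi_0Y\to H\mpi_0Y$.
\end{lemma}
\begin{proof}
The class $\cC_{\geq1_{\cS}}$ consists of the connective $X$ with $t_{\cS}\mpi_0X=\mpi_0X$, so it contains $Y'$. The cofiber of $Y'\to Y$ has no homotopy in positive degrees, and its $\mpi_0$ is $\m{Q}=\mpi_0Y/t_{\cS}\mpi_0Y$. Maps into it from such an $X$ correspond to maps $\mpi_0X\to\m{Q}$. These land in $t_{\cS}\m{Q}=0$.
\end{proof}

\begin{proposition}\label{prop:Single}
Let $W$ be a slice sphere of dimension $f$, and assume that
\[
\big|f(H)-n/|H|\big|<1\qquad\text{for all }H.
\]
Put $\cS=\{H: f(H)<n/|H|\}$ and $\cS'=\{H: f(H)\leq n/|H|\}$. Then
\[
F(W,P^n_nE)\simeq H\big(t_{\cS}\mM/t_{\cS'}\mM\big),\qquad\text{where }\mM=\mpi_0F(W,E).
\]
\end{proposition}
\begin{proof}
We have $\nu_n-f=1_{\cS}$ and $\nu_{n+1}-f=1_{\cS'}$. By Lemma~\ref{lem:Shift}, $F(W,P^n_nE)$ is the cofiber of the map from the $1_{\cS'}$-cover of $F(W,E)$ to its $1_{\cS}$-cover. Now apply Lemma~\ref{lem:Torsion}.
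\end{proof}

For the rest of this section, fix $0\leq n<|G|$ and put $W=W_n(G)$. This slice sphere is isotropic. For $L\subset G$, put
\[
\Lambda_n(L)=\Lambda^{\mu_n(L)}I(L\backslash G).
\]
A map $\phi\colon G\to G$ which commutes with left translation by $L$ induces an endomorphism $\phi_*$ of $\Lambda_n(L)$.

\begin{definition}
For $K\subset H$ and a $K$-equivariant map $\phi\colon G\to G$, let
\[
[K,\phi]=\Big(\sum_{hK\in(H/K)^L}(h\phi h^{-1})_*\Big)_{L\subset H}\ \in\ \prod_{L\subset H}\End\big(\Lambda_n(L)\big).
\]
Let $\m{R}_n(G/H)$ be the span of these elements. Multiplication is coordinatewise, restriction is projection, transfer sends $[K,\phi]$ to $[K,\phi]$, and $G$ acts by conjugating $K$ and $\phi$.
\end{definition}

The next proposition shows in particular that these operations are well defined.

\begin{proposition}\label{prop:Green}
Passage to geometric fixed points is an isomorphism of Green functors $\mpi_0F(W,W)\cong\m{R}_n$.
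\end{proposition}
\begin{proof}
Let $\mathcal M$ be the monoid of all self-maps of the set $G$, with $G$ acting by conjugation. Its action on $W$ gives a $G$-map
\[
a\colon\mathcal M_+\to F(W,W)
\]
between slice spheres of dimension $0$. On $\pi_0\Phi^L$, this is the action map
\[
\Z[\mathcal M^L]\to\End(\Lambda_n(L)).
\]

We claim that this map is onto. Choose $s_0\in L\backslash G$. The elements $s-s_0$ form a basis of $I(L\backslash G)$. Hence $\Lambda_n(L)$ has a basis indexed by the subsets of size $\mu_n(L)$ which avoid $s_0$. Given two such subsets $A$ and $B$, map $A$ bijectively to $B$ and everything else to $s_0$. This self-map of $L\backslash G$ acts as the corresponding matrix unit, up to sign. It lifts to $\mathcal M^L$ because $L$ acts freely on $G$. This proves the claim.

It follows that the cofiber $C$ of $a$ is $1$-connective. By Lemma~\ref{lem:Shift}, so is $F(F(W,W),C)$. The map $F(W,W)\to C$ is therefore null, and $a$ has a section.

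By tom Dieck's description of $\pi_0$ \cite{tD}, the group $\pi_0^H(\mathcal M_+)$ is spanned by the transfers of elements $\phi\in\mathcal M^K$, and it embeds in $\prod_{L\subset H}\pi_0\Phi^L(\mathcal M_+)$. The latter property passes to the retract $F(W,W)$. By the double coset formula, the transfer of $\phi$ has image $[K,\phi]$.
\end{proof}

What remains is Wilson's Morita argument \cite{Wilson}, which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The category $\cC_{\geq\mu_n}=\Sigma^{-1}\tau_{\geq n+1}$ is the connective part of a $t$-structure. Its heart is $\mathcal A=\cC_{\geq\mu_n}\cap\cC_{<\mu_n+1}$. By Lemma~\ref{lem:Shift}, the adjoint functors $W\wedge-$ and $F(W,-)$ restrict to exact functors between Mackey functors and $\mathcal A$.

Since $W$ is isotropic, $F(W,X)\simeq\ast$ forces every $\Phi^HX$ to vanish. The right adjoint is thus exact and conservative, hence monadic. The monad is $\mpi_0F(W,W)\,\square\,(-)$, with multiplication given by composition. By Proposition~\ref{prop:Green}, $\mathcal A$ is the category of right $\m{R}_n$-modules.

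The $n$-slices are the objects of $\mathcal A$ which lie in $\cC_{\geq\nu_n}$. Let $X\in\mathcal A$ correspond to $\mM$. As $W$ is isotropic, $X$ lies in $\cC_{\geq\nu_n}$ exactly when $H\mM$ lies in $\cC_{\geq\nu_n-\mu_n}$. This says that $\Phi^H\mM=0$ whenever $|H|$ does not divide $n$. Equivalently, $\mM$ is generated by its values at subgroups of order dividing $n$.
\end{proof}

By Proposition~\ref{prop:Single}, the module corresponding to $P^n_nE$ is the sub-Mackey functor of $\mpi_0F(W,E)$ generated by its values at those subgroups.

\section{Representation Spheres}\label{sec:Spheres}

Representation spheres are invertible slice spheres, so for them Proposition~\ref{prop:Single} determines the slice itself.

\begin{corollary}\label{cor:Spherical}
Let $V$ be a virtual representation such that
\begin{equation}\label{eq:Close}
\big|\dim V^H-n/|H|\big|<1
\end{equation}
for all $H$. With $\cS$ and $\cS'$ as in Proposition~\ref{prop:Single}, we have
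\[
P^n_nE\simeq\Sigma^VH\big(t_{\cS}\mpi_VE/t_{\cS'}\mpi_VE\big).
\]
\end{corollary}

For $C_p$ this is the formula of \cite{HY}. Indeed, $t_{\{e\}}\mM$ is the kernel of restriction, and $t_{\{C_p\}}\mM$ is generated by the underlying group.

Adding $\rho_G$ to $V$ raises $n$ by $|G|$, so it suffices to find such a $V$ when $n\geq1$. Let $U_n$ be the representation of $O(2)$ on homogeneous polynomials of degree $n-1$ on $\R^2$. Similar representations appear in Sulyma's work on slices for the circle group \cite{Sulyma}.

\begin{proposition}\label{prop:Existence}
Let $m$ be odd and let $n\geq1$. The following satisfy \eqref{eq:Close} for all $H$.
\begin{enumerate}
\item For $G=C_m$ or $G=D_{2m}$, embedded in $O(2)$, the representation $V_n=U_n$.
\item For $G=C_2\times C_m$, the virtual representation $V_n=U_r+\sigma\otimes(U_n-U_r)$, where $r=\lceil n/2\rceil$ and $\sigma$ is the sign representation of $C_2$.
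\end{enumerate}
\end{proposition}
\begin{proof}
The complexification of $U_n$ has the basis $z^a\bar z^{\,n-1-a}$, $0\leq a<n$. For odd $d$, such a monomial is fixed by $C_d$ exactly when $a$ lies in one particular residue class modulo $d$. So $c=\dim U_n^{C_d}$ differs from $n/d$ by at most $(d-1)/d$.

A reflection, which we may take to be $z\mapsto\bar z$, permutes these $c$ monomials and fixes at most one. Hence $\dim U_n^{D_{2d}}=\lceil c/2\rceil$. This differs from $n/2d$ by at most $\frac12+\frac{d-1}{2d}<1$, which proves (1).

In (2), the restriction of $V_n$ to $C_m$ is $U_n$. The fixed points of $C_2\times C_d$ have dimension $\dim U_r^{C_d}$. This differs from $n/2d$ by at most $\frac{d-1}{d}+\frac1{2d}<1$.
\end{proof}

For the converse, we show that \eqref{eq:Close} is forced at enough subgroups.

\begin{lemma}\label{lem:Necessary}
Let $n\geq1$, and suppose that every $n$-slice has the form $\Sigma^VH\mM$. Then \eqref{eq:Close} holds at $K$ whenever $|K|$ divides $n$, and whenever $K$ has a normal subgroup $L$ of prime index with $|L|$ dividing $n$.
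\end{lemma}
\begin{proof}
Induction preserves $n$-slices, and a $K$-spectrum is a retract of the restriction of its induction. So we may assume that $G=K$. Put $v=\dim V^K$. For a prime $\ell$, let $\m{N}$ be the Mackey functor with value $\F_\ell$ at $K/K$ and zero elsewhere.

If $n=k|K|$, then $\Sigma^{k\rho_K}H\m{N}\simeq\Sigma^kH\m{N}$ is an $n$-slice. Its desuspension by $V$ is $\Sigma^{k-v}H\m{N}$, so $v=k$.

Now suppose that $|K|$ does not divide $n$, and take $\ell=[K:L]$. Let $\mM$ and $\mM'$ have value $\F_\ell$ at $K/K$ and at $K/L$, with trivial action, and zero elsewhere. In $\mM$, the transfer is the identity and the restriction is zero. In $\mM'$ these are reversed. Choose a free $K$-set $T$ with $|T|>n$, and put
\[
X=W_n(T)\wedge H\mM,\qquad X'=\Sigma W_{n-1}(T)\wedge H\mM'.
\]

Since $\Phi^J\mM=0$ for $J\neq L$, we have $H\mM\in\cC_{\geq\nu_n-\mu_n}$. Lemma~\ref{lem:Shift} then shows that $X$ is an $n$-slice. The inclusion $\m{N}\subset\mM$ gives a map $W_n(T)\wedge H\m{N}\to X$. This is a monomorphism from a non-zero object in the heart $\cC_{\geq\mu_n}\cap\cC_{<\mu_n+1}$, so it is essential. If $v<\mu_n(K)$, then its desuspension by $V$ is a map from a $1$-connective spectrum to an Eilenberg--Mac Lane spectrum, and so is null. Hence $v\geq\mu_n(K)$.

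Let $\mathcal F$ be the family of subgroups of order dividing $n$, so that $\nu_{n+1}-\nu_n=1_{\mathcal F}$. The functor $t_{\mathcal F}\mM'$ vanishes at $K/L$, and hence everywhere. By Lemma~\ref{lem:Torsion}, $H\mM'\in\cC_{<1_{\mathcal F}}$. Lemma~\ref{lem:Shift} then shows that $X'$ is an $n$-slice. Since $\Phi^K\mM'\neq0$, the spectrum $\Phi^KX'$ has non-zero homotopy in degree $\nu_n(K)$. As $\Sigma^{-V}X'$ is connective, $v\leq\nu_n(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Corollary~\ref{cor:Spherical} and Proposition~\ref{prop:Existence} show that (2) implies (1), and they give the explicit formula.

Assume (1). Then for every $n\geq1$ some $V$ satisfies the conclusion of Lemma~\ref{lem:Necessary}. This numerical property passes to subgroups by restriction. It also passes to a quotient $G/N$, where we use the $N$-fixed points of the representation attached to $n|N|$. Below we write $f(H)=\dim V^H$. Recall that $f(H)\equiv f(e)$ modulo $2$ when $|H|$ is odd.

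\emph{The Sylow subgroups.} For $C_p\times C_p$, take $n=p$. Then $f(e)=p$, and $f(C)=1$ for each of the $p+1$ subgroups $C$ of order $p$. Let $x$ be the value of $f$ on the whole group. Every non-trivial character has exactly one $C$ as its kernel, so $p-x=(p+1)(1-x)$. This says $px=1$, which is impossible.

For $C_4$, take $n=2$. Then $f(e)-f(C_2)=1$, although the faithful irreducible representation has dimension $2$. So all Sylow subgroups of $G$ are cyclic, and $4$ does not divide $|G|$.

\emph{The conjugation action.} Let $p$ be odd, let $H\subset G$ normalize a subgroup $C_p$, and take $n=2$. The integer $f(C_p)$ is even and within $1$ of $2/p$, so it is zero. The non-trivial characters of $C_p$ therefore have total multiplicity $2$ in $V\otimes\mathbb C$. Multiplicities are constant on the orbits of the subgroup of $\F_p^\times$ generated by $-1$ and the image of $H$, and these orbits are free. Hence $H$ acts on $C_p$ through $\pm1$.

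A group with cyclic Sylow subgroups is a semidirect product of two cyclic groups of coprime orders \cite[Theorem 9.4.3]{Hall}. An automorphism of a cyclic $p$-group which has order prime to $p$ is determined by its restriction to $C_p$. It follows that $G$ has a cyclic subgroup $C_m$ of odd order and index at most $2$. If the index is $2$, an involution acts on each Sylow subgroup of $C_m$ by a sign. It remains to show that all of these signs agree.

\emph{The signs.} Suppose that they differ at the primes $p<q$. Then the involution and complex conjugation generate a group of order $4$ which acts freely on the faithful characters of $C_{pq}$. The total multiplicity of those characters is
\[
g=f(e)-f(C_p)-f(C_q)+f(C_{pq}),
\]
so $g$ is divisible by $4$.

Choose an even integer $a$ with $q<ap<q+2p$, and take $n=ap$. Then $1<n/q<3$ and $0<n/pq<1$. The conclusion of Lemma~\ref{lem:Necessary} applies to all four subgroups of $C_{pq}$, and all four values of $f$ are even. Hence
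\[
f(e)=ap,\qquad f(C_p)=a,\qquad f(C_q)=2,\qquad f(C_{pq})=0.
\]
This gives $g=a(p-1)-2\equiv2$ modulo $4$, a contradiction.
\end{proof}

\section{Slices for $p$-groups}\label{sec:pGroups}

Let $|G|=p^k>1$. Write $n\sim m$ if $\Sigma^V\tau_{\geq n}=\tau_{\geq m}$ for some virtual representation $V$. As shown in \cite[Section 3]{HY}, this equality holds exactly when
\[
\dim V^H=\nu_m(H)-\nu_n(H)\qquad\text{for all }H.
\]
Since $n\sim n+p^k$, we may assume that $1\leq n,m\leq p^k$. For $0\leq j<k$, let $\epsilon_j$ be the $j$th base $p$ digit of $m-1$ minus the $j$th digit of $n-1$.

\begin{theorem}\label{thm:Digits}
We have $n\sim m$ exactly in the following cases.
\begin{enumerate}
\item $G$ is cyclic, $p$ is odd, and all $\epsilon_j$ are even.
\item $G$ is cyclic, $p=2$, and all $\epsilon_j$ have the same parity.
\item $G$ is not cyclic, $p$ is odd, and all $\epsilon_j$ are equal and even.
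\item $G$ is not cyclic, $p=2$, and all $\epsilon_j$ are equal.
\end{enumerate}
\end{theorem}
\begin{proof}
On subgroups of order $p^j$, the function $\nu_m-\nu_n$ has the value
\[
a_j=\sum_{j\leq i<k}\epsilon_ip^{i-j}.
\]
Thus $a_k=0$ and $\epsilon_j=a_j-pa_{j+1}$.

Suppose that $G$ is cyclic. Every proper subgroup is the kernel of an irreducible representation. That representation has dimension $2$, unless the subgroup has index $2$, in which case it has dimension $1$. So $(a_0,\dots,a_{k-1},0)$ is realized by a virtual representation exactly when $a_0,\dots,a_{k-1}$ are even, for $p$ odd, or have equal parity, for $p=2$. This gives (1) and (2).

Suppose that $G$ is not cyclic and that $V$ realizes the $a_j$. A non-cyclic subgroup of order $p^{j+2}$ has a quotient $C_p\times C_p$. Counting characters of this quotient as before gives
\[
a_j-a_{j+2}=(p+1)(a_{j+1}-a_{j+2}),
\]
that is, $\epsilon_j=\epsilon_{j+1}$. If $G$ contains $C_p\times C_p$, then it has non-cyclic subgroups of every order $p^{j+2}\leq|G|$, so all $\epsilon_j$ agree.

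Otherwise $G$ is generalized quaternion and contains $Q_8$. The same argument gives $\epsilon_1=\dots=\epsilon_{k-1}$. The faithful irreducible representation of $Q_8$ has dimension $4$, so $4$ divides
\[
a_0-a_1=\epsilon_0+(2^{k-1}-1)\epsilon_1.
\]
Since $k\geq3$ and $|\epsilon_j|\leq1$, this forces $\epsilon_0=\epsilon_1$. When $p$ is odd, we also know that $\epsilon_{k-1}=a_{k-1}-a_k$ is even.

Conversely, if all $\epsilon_j$ equal $\epsilon$, then we need
\[
\dim V^H=\epsilon\,\frac{[G:H]-1}{p-1}.
\]
For $p=2$, take $V=\epsilon(\rho_G-1)$. For $p$ odd, the field of values of any non-trivial irreducible complex character contains the $p$th roots of unity. So the subgroup of order $p-1$ in the Galois group of the $p^k$th cyclotomic field acts freely on these characters. Let $U$ be the sum of one representation from each orbit. Galois conjugates have fixed spaces of equal dimension, so $\dim_{\R}U^H=2([G:H]-1)/(p-1)$ if each summand of $U$ is taken with multiplicity equal to its degree. Take $V=(\epsilon/2)U$.
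\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
We count strings of $k$ digits using Theorem~\ref{thm:Digits}. In case (1), a class is determined by the parities of the digits. In case (2), each binary string is identified with its complement. In case (3), each class contains exactly one string whose least digit is $0$ or $1$, and there are $p^k-(p-2)^k$ such strings. In case (4), only the two constant strings are identified.
\end{proof}

\begin{remark}
These numbers have a meaning in representation theory. The splitting in the proof of Proposition~\ref{prop:Green} shows that $\F_p\otimes\Lambda^nI(G)$ is an endo-permutation module. This is an instance of Yal\c{c}{\i}n's theorem on equivariant Moore spaces \cite{Yalcin}. By that paper and the exact sequence of Bouc and Yal\c{c}{\i}n \cite{BY}, the relation $n\sim m$ is equality of the classes of $\Lambda^{n-1}I(G)$ and $\Lambda^{m-1}I(G)$ in the Dade group. The number $2^k$ found in \cite{HY} is the order of the Dade group of $C_{p^k}$.
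\end{remark}

\end{document}
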